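# Kähler and hyperkähler structures of extended representation spaces of cocompact planar discrete groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\pi$ be an infinite orientation preserving cocompact planar discrete group, $K$ a compact Lie group and $G$ its complexification. Huebschmann obtained the representation spaces of $\pi$ by symplectic reduction from a finite dimensional manifold. We show that the same manifold also accounts for their $L^2$-metrics, on all strata. The space $\operatorname{Rep}(\pi,K)$ is a finite dimensional Kähler quotient, and every relatively compact open part of $\operatorname{Rep}(\pi,G)$, with Hitchin's metric, is a finite dimensional hyperkähler quotient. The same holds for projective representations. Relative compactness cannot be dropped: for a closed surface of genus at least two and $d\ge2$, the whole space $\operatorname{Rep}(\pi,\mathrm{SL}(d,\mathbb C))$ is not the quotient of any finite dimensional hyperkähler manifold by any compact group.

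## Introduction

Let $\pi$ be an infinite discrete group of orientation preserving motions of the euclidean or hyperbolic plane, with compact quotient $\Sigma$. Let $K$ be a compact Lie group, not necessarily connected, with an invariant inner product on its Lie algebra, and let $G$ be its complexification. Write $\operatorname{Rep}(\pi,K)=\operatorname{Hom}(\pi,K)/K$, and let $\operatorname{Rep}(\pi,G)$ be the space of closed $G$-orbits in $\operatorname{Hom}(\pi,G)$.

Both spaces are stratified by orbit types. Hodge theory makes the strata of the first Kähler [3] and those of the second hyperkähler [13]. These *$L^2$-structures* arise by reduction from infinite dimensional spaces of connections. Huebschmann [17] proved that the underlying symplectic structures arise by reduction from finite dimensional *extended representation spaces*, here written $\mathcal M(K)$ and $\mathcal M(G)$. We strengthen his theorem so that it includes the metrics; see (4.5), (5.1) and (5.2) for the precise statements.

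**Theorem.** (i) *A neighbourhood of $\operatorname{Hom}(\pi,K)$ in $\mathcal M(K)$ has a $K$-invariant Kähler structure whose Kähler form is Huebschmann's symplectic form. Its Kähler quotient is $\operatorname{Rep}(\pi,K)$, with the $L^2$-structure on every stratum.*

(ii) *Let $U\subset\operatorname{Rep}(\pi,G)$ be open and relatively compact. On a suitable $K$-invariant open subset of $\mathcal M(G)$, Huebschmann's holomorphic symplectic form and momentum mapping are part of an invariant hyperkähler structure and a hyperkähler momentum mapping. The hyperkähler quotient by $K$ is $U$, with the $L^2$-structure on every stratum.*

*Both assertions extend to projective representations.*

One would like to take $U=\operatorname{Rep}(\pi,G)$. This is impossible in general, whatever manifold one starts from; see (7.1) and (7.2).

**Theorem.** (i) *If $\Sigma$ has positive genus, the presentation above has a global counterpart, in a hyperkähler $K$-manifold of any finite dimension, if and only if the identity component of $K$ is abelian. For every $\pi$ it has none when $K$ is a unitary group of large rank.*

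(ii) *If $\pi$ is a surface group of genus at least two and $d\geq2$, then $\operatorname{Rep}(\pi,\mathrm{SL}(d,\mathbb C))$ is not the hyperkähler quotient of any finite dimensional hyperkähler manifold, complete or not, by any compact group.*

In genus zero we do not determine all the groups $K$ for which a global presentation exists.

For surface groups, extended moduli spaces are due to Jeffrey [19, 20] and Huebschmann [16], and they were recast in terms of group valued momentum mappings in [1]. More recently Huebschmann [18] used them to construct Hitchin's space as a stratified holomorphic symplectic space. Fan [10] studied the hyperkähler strata of that space by infinite dimensional methods. I know of no earlier finite dimensional construction that recovers the metrics.

Our starting point is the description of Hitchin's twistor space by $\lambda$-connections, due to Deligne and Simpson [25]. We allow a logarithmic pole with arbitrary small residue at one point, and we frame the bundle at that same point. The general fibre of the resulting twistor space is then $\mathcal M(G)$. Simpson [26] constructed twistor spaces of framed logarithmic connections and showed, under genericity hypotheses, that the normal bundles of preferred sections have weights $0,1,2$. The new point is that here the parts of weights $0$ and $2$ combine into copies of $\mathcal O(1)$, even at reducible representations. The metric is an $L^2$-norm renormalised at a radius $\varepsilon$, and it becomes positive as $\varepsilon\to0$.

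Tulli [27] and Nackan [23] met a similar cut-off in their description of the Ooguri–Vafa metric by framed wild harmonic bundles. Dimakis, Fredrickson and Yae [8] conjecture hyperkähler metrics over compact sets for torus-framed parabolic Higgs bundles, a related problem which we do not treat.

The second theorem has a different source. Each stratum of a finite dimensional hyperkähler quotient carries a natural function which is superharmonic along quaternionic lines. On an integrable system such a function must be constant.

## 1. The extended representation space

We regard $\Sigma$ as an orbifold of genus $\ell$ with cone points of orders $m_1,\dots,m_n$. Since $\pi$ has a torsion free normal subgroup of finite index, analysis on $\Sigma$ is equivariant analysis on a closed Riemann surface. Put
$$F^\natural=\langle x_1,y_1,\dots,x_\ell,y_\ell,z_1,\dots,z_n;\ z_j^{m_j}\rangle,\qquad r=\prod[x_j,y_j]\,z_1\cdots z_n .$$
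Then $\pi$ is the quotient of $F^\natural$ by the relation $r$.

Embed $K\subset \mathrm U(d)$ and $G\subset\mathrm{GL}(d,\mathbb C)$. Let $x\cdot y$ be the complex bilinear extension of the inner product to $\mathfrak g$; it is understood in wedge products of $\mathfrak g$-valued forms. A bar denotes the conjugation fixing $K$, extended to forms. Let $O\subset\mathfrak g$ be the open unit ball for the operator norm, and put
$$\mathcal M=\mathcal M(G)=\{(\phi,X)\in\operatorname{Hom}(F^\natural,G)\times O:\ \phi(r)=\exp X\}.$$
This is a complex manifold on which $K$ and the bar act. It contains $\operatorname{Hom}(\pi,G)$ as the locus $X=0$, and the fixed set of the bar is $\mathcal M(K)$.

A tangent vector at $(\phi,X)$ is a cocycle $u\in Z^1(F^\natural,\mathfrak g_\phi)$. It determines a variation $X_u$ of $X$, and we set $u_t=\int_0^t\operatorname{Ad}(e^{sX})X_u\,ds$. Choose a real bar $2$-chain $c$ of $F^\natural$ with $\partial c=[r]$, where $\partial[\gamma|\gamma']=[\gamma]+[\gamma']-[\gamma\gamma']$. Put
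$$\omega(u,v)=\tfrac12\langle u\cup v-v\cup u,\,c\rangle+\tfrac12\int_0^1(u_t\cdot\dot v_t-v_t\cdot\dot u_t)\,dt,\qquad \mu=-X.\tag{1.1}$$
Up to sign conventions, these are the form and momentum mapping of [17, §2] for the radial homotopy operator.

By [17, (2.4), (2.5)], for $\phi\in\operatorname{Hom}(\pi,G)$ a complex $\mathfrak g\to T_\phi\mathcal M\to\mathfrak g$ computes $H^*(\pi,\mathfrak g_\phi)$. Write $h^j$ for the dimensions of these groups. Poincaré duality gives $h^2=h^0$, so
$$\dim_\phi\mathcal M=h^1+2(\dim\mathfrak g-h^0).\tag{1.2}$$

Fix an ordinary point $p\in\Sigma$ and a holomorphic coordinate $z$ centred at $p$. We assume that $z$ is defined near a closed disc $D=\{|z|\le1\}$ without cone points. For $0<\varepsilon<1$ let $\Sigma_\varepsilon=\Sigma\setminus\{|z|<\varepsilon\}$, with boundary $z=\varepsilon e^{-2\pi it}$, $0\le t\le1$. Identify its orbifold fundamental group at $z=\varepsilon$ with $F^\natural$ so that the boundary represents $r$. Base points are moved along the positive real axis.

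Consider smooth flat connections on $\Sigma_\varepsilon$ which equal $d+X\,dt$, $X\in O$, in a trivialisation along the boundary. The monodromy $\phi$ of such a connection satisfies $\phi(r)=\exp X$. On the universal cover, with base point $o$, a closed $1$-form $a$ with values in the adjoint bundle has $\mathfrak g$-valued primitives $\tilde u$. We call
$$u(\gamma)=\tilde u(\gamma x)-\operatorname{Ad}\phi(\gamma)\,\tilde u(x)$$
the *cocycle of $\tilde u$*. If $a$ is a variation within this class of connections, the variation of $\phi$ is the cocycle of the primitive with $\tilde u(o)=0$. The next formula is known for surface groups [20].

**Lemma 1.3.** *If two such variations $a,b$ induce $u,v$, then $\omega(u,v)=\int_{\Sigma_\varepsilon}a\wedge b$.*

*Proof.* Write $a\wedge b=d\theta$ on $\Sigma_\varepsilon$, and let $\beta=\frac12(\tilde u\cdot d\tilde v-\tilde v\cdot d\tilde u)$. On the cover, $\beta-\theta=dk$ with $k(o)=0$. Abbreviating $\operatorname{Ad}\phi(\gamma)$ to $\gamma$, we have
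$$\gamma^*\beta-\beta=\tfrac12\,d\big(u(\gamma)\cdot\gamma\tilde v-v(\gamma)\cdot\gamma\tilde u\big).$$
Hence $k(\gamma\gamma'o)-k(\gamma o)-k(\gamma'o)=\frac12(u\cup v-v\cup u)(\gamma,\gamma')$. The first term of (1.1) is therefore $-k(ro)=\int_{\Sigma_\varepsilon}a\wedge b-\int_o^{ro}\beta$, the last integral being taken along the boundary. There $\tilde u=u_t$ and $\tilde v=v_t$, so that integral is the second term of (1.1). ∎

Conjugation by $\zeta\in\mathfrak g$ corresponds to $a=-\nabla\tilde\zeta$, with $\tilde\zeta=\zeta$ on the boundary. Stokes' theorem then gives $\iota_\zeta\omega=d(\zeta\cdot\mu)$, which fixes our sign convention.

We next describe the future zero locus. Let $\tilde p$ be the base point of the plane over $p$. Let $\mathcal Z$ be the set of $\phi\in\operatorname{Hom}(\pi,G)$ which admit an equivariant harmonic map $f_\phi$ from the plane to $G/K$ with $f_\phi(\tilde p)=eK$. It is invariant under $K$ and the bar, and it contains $\operatorname{Hom}(\pi,K)$.

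**Lemma 1.4.** *The map $f_\phi$ is unique and depends continuously on $\phi$ in $C^\infty_{\rm loc}$. The set $\mathcal Z$ is closed, and $\mathcal Z/K\to\operatorname{Rep}(\pi,G)$ is a homeomorphism.*

*Proof.* By Donaldson and Corlette [9, 6], an equivariant harmonic map exists exactly when the orbit of $\phi$ is closed. It minimises energy, and any two are at constant distance and differ by an element of the centraliser. This gives uniqueness and bijectivity.

Suppose that the classes of $\phi_k\in\mathcal Z$ stay in a compact set. Then suitable conjugates stay in a compact subset of $\operatorname{Hom}(\pi,G)$, so the energies are bounded. As $G/K$ has non-positive curvature, the Bochner formula makes the $f_{\phi_k}$ uniformly Lipschitz. Since $f_{\phi_k}(\gamma\tilde p)=\phi_k(\gamma)K$, a subsequence of $(\phi_k,f_{\phi_k})$ converges smoothly to a pair $(\phi,f_\phi)$. The remaining assertions follow. ∎

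For $\phi\in\mathcal Z$, the map $f_\phi$ reduces the flat bundle to a $K$-bundle $P$ with a frame at $p$. The flat connection becomes $d_A+\Phi-\bar\Phi$, with $A$ a $K$-connection and $\Phi$ of type $(1,0)$. Put
$$D''=\bar\partial_A+\Phi,\qquad D'=\partial_A-\bar\Phi,\qquad \mathbb D^\lambda=D''+\lambda D',\qquad\nabla^\lambda=d_A+\lambda^{-1}\Phi-\lambda\bar\Phi .$$
Then $(\mathbb D^\lambda)^2=0$ for all $\lambda$, and $\overline{\nabla^\lambda}=\nabla^{-1/\bar\lambda}$.

We use two consequences of the Kähler identities [24, §§1–2]. They hold in the complex adjoint bundle $\mathfrak g_P$ and in the endomorphism bundle associated with $\mathbb C^d$.

- On sections, $*D'D''$ is a non-zero constant multiple of the Laplacian $(D'')^*D''$. Its kernel consists of the flat sections, and these are $d_A$-parallel.
- A smooth $1$-form is harmonic if and only if $D'$ and $D''$ annihilate it.

The tangent space at $[\phi]$ to its stratum is the $K_\phi$-fixed part of the space of harmonic $\mathfrak g_P$-valued $1$-forms. Write such a form as $a=\alpha+\bar\alpha+\varphi-\bar\varphi$, with $\alpha$ of type $(0,1)$ and $\varphi$ of type $(1,0)$. In the $L^2$-structure, $a$ has its $L^2$-norm, $I_1$ multiplies $(\alpha,\varphi)$ by $i$, and $I_2$ multiplies $a$ by $i$.

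## 2. Framed logarithmic $\lambda$-connections

Let $P$ be a $K$-bundle on $\Sigma$, framed at $p$, with a smooth reference connection $\partial_0+\bar\partial_0$. Put
$$\mathcal V=L^4\Omega^{0,1}(\mathfrak g_P)\oplus L^{4/3}\Omega^{1,0}(\mathfrak g_P),\qquad \varpi(e,e')=\int_\Sigma e\wedge e'.$$
The form $\varpi$ identifies $\mathcal V$ with its dual. A *$\lambda$-connection* is an operator $\mathbb D=\bar\partial_0+\lambda\partial_0+e$ with $e\in\mathcal V$. Its curvature $\mathbb D^2$ lies in the dual of $W^{1,4}(\mathfrak g_P)$, a space of continuous sections.

Let $\mathcal G$ be the complex Banach Lie group of $G$-gauge transformations of class $W^{1,4}$ with $g(p)=1$. For fixed $\lambda$ it preserves $\varpi$, and its momentum mapping is the restriction of $\mathbb D^2$ to $\operatorname{Lie}\mathcal G$. This vanishes exactly when
$$\mathbb D^2=\nu\,\delta_p\quad\text{for some }\nu\in\mathfrak g.\tag{2.1}$$

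Call $\mathbb D$ *simple* if it is injective on the $W^{1,4}$-sections of the endomorphism bundle that vanish at $p$. Its $(0,1)$-part is Fredholm, so $\mathbb D$ is then bounded below on these sections. Thus simplicity is an open condition.

Suppose that $\mathbb D_1$ and $\mathbb D_2=g\mathbb D_1g^{-1}$, with $g\in\mathcal G$, are both near a given simple operator. The identity $\mathbb D_2(g-1)-(g-1)\mathbb D_1=\mathbb D_1-\mathbb D_2$ then gives
$$\|g-1\|_{W^{1,4}}\le C\,\|\mathbb D_1-\mathbb D_2\|_{\mathcal V}.\tag{2.2}$$

Let $\mathcal S$ be the set of pairs $(\lambda,\mathbb D)$ with $\mathbb D$ a simple solution of (2.1). At a point of $\mathcal S$ consider the complex
$$\operatorname{Lie}\mathcal G\xrightarrow{\ \mathbb D\ }\mathcal V\xrightarrow{\ \mathbb D\ }(\operatorname{Lie}\mathcal G)^* .$$
The first map is split injective. The second is its transpose up to sign, hence split surjective. The complex is an extension of the Fredholm operator $\mathbb D^{0,1}$ by its transpose, so its middle cohomology is finite dimensional, and $\varpi$ is non-degenerate on it. Consequently $\mathcal S$ is a Banach manifold, and by (2.2) small transversals to the orbits are slices.

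Let $\mathcal Q$ be the disjoint union of the quotients $\mathcal S/\mathcal G$ over the isomorphism classes of framed bundles $P$. It is a finite dimensional complex manifold, which we do not claim to be Hausdorff, and each $\mathcal S\to\mathcal S/\mathcal G$ is a holomorphic principal bundle. The function $\lambda$ is a submersion on $\mathcal Q$, and $\varpi$ induces holomorphic symplectic forms on its fibres. The group $K$ acts by changing the frame.

**Lemma 2.3.** *Locally on $\mathcal Q$ there are holomorphic lifts to $\mathcal S$ with the following properties. The operators are smooth away from $p$. In one fixed trivialisation over $D$ extending the frame, their $(0,1)$-parts equal $\bar\partial$, and their $(1,0)$-coefficients are meromorphic with polar part $\nu\,dz/2\pi iz$.*

*On the subset $\nu=0$ of $\mathcal S$, all coefficients lie in $L^4$ and vary continuously in $L^4$.*

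*Proof.* Let $\bar\partial_1=\mathbb D^{0,1}$, and let $V$ be a finite dimensional space of smooth forms complementary to $\bar\partial_1(\operatorname{Lie}\mathcal G)$. The map $(g,v)\mapsto g\bar\partial_1g^{-1}-v$ is a submersion at $(1,0)$, so its image contains a smooth operator. We may therefore take $\bar\partial_1$ smooth, and we trivialise it over $D$.

The annihilator of $\bar\partial_1(\operatorname{Lie}\mathcal G)$ consists of meromorphic $1$-forms. Hence we may now choose $V$ to consist of forms supported off $D$. By the implicit function theorem, nearby operators can be gauged holomorphically so that their $(0,1)$-parts lie in $\bar\partial_1+V$. Then (2.1) is a linear elliptic equation with smooth coefficients for the $(1,0)$-coefficient $\varphi$, and over $D$ it reads $\bar\partial\varphi=\nu\delta_p$. This proves the first assertion.

Where $\nu=0$, the lifts are smooth on $\Sigma$ and vary continuously in $C^\infty$. Since $\mathcal G$ acts continuously on $L^4$-coefficients, the second assertion follows. ∎

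Suppose now that $\lambda\ne0$ and $X=-\nu/\lambda\in O$. Put $\nabla=\mathbb D^{0,1}+\lambda^{-1}\mathbb D^{1,0}$. The eigenvalues of $\operatorname{ad}X$ on $\operatorname{End}\mathbb C^d$ have modulus less than $2$, so the singularity is non-resonant. By the classical theory of regular singular points, there is a unique holomorphic trivialisation of the $G$-bundle over the open disc, extending the frame, in which
$$\nabla=d-\frac X{2\pi i}\frac{dz}z .\tag{2.4}$$
It depends holomorphically on parameters. Along $\partial\Sigma_\varepsilon$ the connection is $d+X\,dt$, so monodromy defines a point $R(\mathbb D)=(\phi,X)$ of $\mathcal M$. The map $R$ depends on $\varepsilon$. For $X=0$, however, it is just the monodromy at $p$.

**Proposition 2.5.** *The map $(R,\lambda)$ is a $K$-equivariant biholomorphism from $\{\|\nu\|<|\lambda|\}\subset\mathcal Q$ onto $\mathcal M\times\mathbb C^*$. Under it, $\varpi=\lambda\omega$ and $\nu=\lambda\mu$.*

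*Proof.* The inverse glues the flat bundle on $\Sigma_\varepsilon$ with monodromy $\phi$ to the model (2.4). Locally this can be done smoothly in $(\phi,X)$. The result is simple, because by non-resonance the Taylor coefficients of positive degree of a parallel holomorphic endomorphism vanish.

Take a local lift as in Lemma 2.3, normalised so that its central member has the form (2.4). Cutting off the changes of trivialisation, we obtain a smooth lift which has the form (2.4) on $|z|\le\varepsilon$ in one fixed trivialisation. Its variations $a,b$ are of type $(1,0)$ there. Hence
$$\varpi=\lambda\int_\Sigma a\wedge b=\lambda\int_{\Sigma_\varepsilon}a\wedge b,$$
and Lemma 1.3 applies. ∎

Let $\mathcal T^+\subset\mathcal Q$ be defined by $|\lambda|<2$ and $\|\nu\|<\max(|\lambda|,\frac12)$. Over the annulus $\mathbb A=\{\frac12<|\lambda|<2\}$ it equals $\mathcal M\times\mathbb A$. Glue $\mathcal T^+$ to its complex conjugate by means of
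$$\tau(x,\lambda)=(\bar x,-1/\bar\lambda).$$
We obtain a complex manifold $\mathcal T=\mathcal T_\varepsilon$, a submersion $\mathcal T\to\mathbb P^1$, and an antiholomorphic involution $\tau$ covering the antipodal map. The fibrewise form $\omega$ and the function $\mu$ are real with respect to $\tau$ and have at most simple poles over $0$ and $\infty$. As an $\mathcal O(2)$-valued form, $\omega$ is symplectic on every fibre.

The image of any section of $\mathcal T$ has a Hausdorff neighbourhood. Indeed, cover $\mathbb P^1$ by finitely many closed discs $V_j$ whose images lie in charts $W_j$. Then take the set of points which belong to $W_j$ whenever they lie over $V_j$.

For $\phi\in\mathcal Z$ the operators $\mathbb D^\lambda$ are simple, since $\mathbb D^\lambda u=0$ implies $D'D''u=0$, so that $u$ is parallel. They define a $\tau$-invariant section $s_\phi$ of $\mathcal T$ with $s_\phi(1)=\phi$. By Lemma 1.4, $s_\phi$ depends continuously on $\phi$.

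## 3. The normal bundles of the harmonic sections

Let $\nabla$ be a smooth flat connection on $\Sigma$ with monodromy $\phi$. A *logarithmic form* is a $\nabla$-closed $\mathfrak g_P$-valued $1$-form $a$ on $\Sigma\setminus p$, locally in $L^4$, such that near $p$
$$a=a'\,\frac{dz}z+a''\,\frac{d\bar z}{\bar z}+(\text{a form in }L^4),\qquad a',a''\in\mathfrak g .$$
In a parallel frame the remainder is closed across $p$, because no non-zero distribution supported at a point lies in $W^{-1,4}$. It thus has a continuous primitive. So $a$ has a unique *normalised primitive*, equal to
$$a'\log(z/\varepsilon)+a''\log(\bar z/\varepsilon)+o(1)$$
as $z\to0$ along the positive reals. Let $[a]\in T_\phi\mathcal M$ be its cocycle. Then $\overline{[a]}=[\bar a]$.

Let $\Lambda$ be a smooth real function on $\Sigma\setminus p$, supported in $D$ and equal to $\log|z/\varepsilon|^2$ near $p$. Elements of $\mathfrak g$ are extended in any way to smooth sections over $D$.

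**Lemma 3.1.** *The form $a_+=a-\nabla(\Lambda a'')$ is a variation of $\nabla$ tangent to $\mathcal S$, and $dR(a_+)=[a]$. Moreover $d\mu[a]=2\pi i(a'-a'')$. If $a$ and $b$ are smooth away from $p$, then*
$$\omega([a],[b])=\lim_{t\to0}\Big(\int_{\Sigma_t}a\wedge b+4\pi i\log(t/\varepsilon)\,(a''\cdot b'-a'\cdot b'')\Big).\tag{3.2}$$

*Proof.* We have $a_+=(a'-a'')\,dz/z$ modulo $L^4$. Hence $a_+\in\mathcal V$ and $\nabla a_+=2\pi i(a'-a'')\delta_p$. By the proof of (2.5), $a_+=a_0+\nabla\zeta$, where $\zeta\in\operatorname{Lie}\mathcal G$ and $a_0$ is tangent to a family of the form (2.4) on $|z|\le\varepsilon$.

The normalised primitive of $a_0$ vanishes at $z=\varepsilon$, so $dR(a_0)=[a_0]$. The sections $\zeta$ and $\Lambda a''$ are single-valued and are the normalised primitives of their derivatives. Therefore $[a]=[a_0]$, which proves the first two assertions.

Now choose the extensions of $a''$ and $b''$ parallel near $p$. By (2.5), $\omega([a],[b])=\int a_+\wedge b_+$, and
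$$a_+\wedge b_+=a\wedge b-d(\Lambda a''\cdot b_+)+d(\Lambda b''\cdot a).$$
The integrals of $a$ and $b_+$ over a small counterclockwise circle are $2\pi i(a'-a'')$ and $2\pi i(b'-b'')$. Stokes' theorem on $\Sigma_t$ gives (3.2). ∎

Fix $\phi\in\mathcal Z$. Let $E_\phi$ be the space of smooth $\mathfrak g_P$-valued $1$-forms $e$ on $\Sigma\setminus p$ such that
$$D'e=D''e=0,\qquad e=\xi\,\frac{d\bar z}{\bar z}+\eta\,\frac{dz}z+(\text{a form in }L^4)$$
for some $\xi,\eta\in\mathfrak g$. Write $e=\alpha+\varphi$ for the decomposition into types $(0,1)$ and $(1,0)$. The conditions say exactly that $e^\lambda=\alpha+\lambda^{-1}\varphi$ is a logarithmic form for $\nabla^\lambda$, for every $\lambda\neq0$.

**Lemma 3.3.** *The elements of $E_\phi$ with $\xi=\eta=0$ are the harmonic forms on $\Sigma$. The space $E_\phi$ is finite dimensional, and $\dim E_\phi\ge\dim_\phi\mathcal M$.*

*Proof.* If $e\in L^4$, the elliptic system $D'e=D''e=0$ holds across $p$. This proves the first assertion and finite dimensionality.

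Let $x\in\mathfrak g$ be orthogonal to the values at $p$ of the flat sections. We have $D'D''(\Lambda x)=c_0\,x\,\delta_p+O(1/|z|)$ for a constant $c_0\neq0$. By the Fredholm alternative there is a distribution $u$ with $D'D''u=c_0\,x\,\delta_p$. Elliptic regularity gives $u-\Lambda x\in W^{2,4/3}\subset W^{1,4}$.

Since $D'$ and $D''$ anticommute and have square zero, $D''u$ and $D'u$ lie in $E_\phi$. Their coefficients $(\xi,\eta)$ are $(x,0)$ and $(0,x)$. Thus $\dim E_\phi\ge h^1+2(\dim\mathfrak g-h^0)$, and (1.2) applies. ∎

Let $N$ be the normal bundle of $s_\phi$, viewed as the vertical tangent bundle along it. For $e\in E_\phi$, the vectors $e-\mathbb D^\lambda(\Lambda\xi)\in\mathcal V$ are tangent to $\mathcal S$ and depend holomorphically on $\lambda$. They define a section $\hat e$ of $N$ over $|\lambda|<2$. By Lemma 3.1, over $\mathbb A$ we have
$$\hat e(\lambda)=[e^\lambda],\qquad d\mu(\hat e(\lambda))=2\pi i(\lambda^{-1}\eta-\xi).\tag{3.4}$$

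Put $\jmath e=\bar\alpha-\bar\varphi$. Then $\overline{e^{-1/\bar\lambda}}=\lambda\,(\jmath e)^\lambda$. Hence $\jmath e\in E_\phi$, and $\tau\hat e=\lambda\,\widehat{\jmath e}$ over $\mathbb A$. The right side is holomorphic for $|\lambda|<2$ and vanishes at $0$. It follows that $\hat e$ extends to a section of $N$ over $\mathbb P^1$ which vanishes at $\infty$.

In $\omega(\hat e,\tau\hat e)$ these two zeros cancel the poles of $\omega$, so this function of $\lambda$ is constant. We evaluate it at $\lambda=1$ by (3.2), with $a=e$ and $b=\jmath e$. Here
$$(a',a'')=(\eta,\xi),\qquad (b',b'')=(\bar\xi,-\bar\eta),\qquad e\wedge\jmath e=i|e|^2\,d\mathrm{vol}.$$
The result is the hermitian form
$$q_\varepsilon(e):=-2i\,\omega(\hat e,\tau\hat e)=\lim_{t\to0}\Big(2\int_{\Sigma_t}|e|^2+8\pi\log(t/\varepsilon)\,(|\xi|^2+|\eta|^2)\Big).\tag{3.5}$$

**Proposition 3.6.** *The map $e\mapsto\hat e$ is injective. The form $q_\varepsilon$ increases as $\varepsilon$ decreases, and it is positive definite for small $\varepsilon$. Whenever it is positive definite, $N$ is a sum of copies of $\mathcal O(1)$, and every section of $N$ vanishing at $\infty$ is of the form $\hat e$.*

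*Proof.* If $\hat e=0$, then $\xi=\eta=0$ by (3.4), and then $e=0$ by (3.5).

The form $q_\varepsilon$ is the sum of $8\pi\log(1/\varepsilon)(|\xi|^2+|\eta|^2)$ and a hermitian form independent of $\varepsilon$. The latter is positive definite on the subspace $\xi=\eta=0$. As $E_\phi$ is finite dimensional, the second assertion follows.

If $\hat e$, viewed as a section of $N(-\infty)$, has a zero, then the constant (3.5) vanishes. So when $q_\varepsilon$ is positive definite, the map $E_\phi\otimes\mathcal O\to N(-\infty)$ is injective on every fibre. By Lemma 3.3 it is an isomorphism. ∎

## 4. The hyperkähler structure

Let $\mathcal R$ be the space of $\tau$-invariant sections of $\mathcal T$ whose normal bundle is a sum of copies of $\mathcal O(1)$. By Kodaira's theorem [21], the holomorphic sections near such a section form a complex manifold, and their normal bundles have the same type.

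We apply the twistor theorem of Hitchin, Karlhede, Lindström and Roček [15, §3(F)], whose proof involves only a neighbourhood of each section. In our notation it says that $\mathcal R$ is a hyperkähler manifold, possibly with indefinite metric, described as follows. A tangent vector is a $\tau$-invariant normal field. It can be written uniquely as $v=w+\tau w$ with $w(\infty)=0$, and
$$I_1v=iw-i\tau w,\qquad |v|^2=-2i\,\omega(w,\tau w).\tag{4.1}$$
For $\lambda\in\mathbb A$ the evaluation $\operatorname{ev}_\lambda\colon\mathcal R\to\mathcal M$ is a local diffeomorphism, and $\operatorname{ev}_1$ is $I_2$-holomorphic. The Kähler forms satisfy
$$\operatorname{ev}_\lambda^*\omega=\omega_1-\frac1{2\lambda}(\omega_2+i\omega_3)+\frac\lambda2(\omega_2-i\omega_3).\tag{4.2}$$

The function $\mu\circ\operatorname{ev}_\lambda$ has an expansion of the same shape, with $\mathfrak k$-valued coefficients $\mu_1,\mu_2,\mu_3$. Comparing coefficients in $\iota_\zeta\omega=d(\zeta\cdot\mu)$ shows that $\vec\mu=(\mu_1,\mu_2,\mu_3)$ is a hyperkähler momentum mapping for $K$. It vanishes at every $s_\phi$ in $\mathcal R$.

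Changing the signs of $\lambda$ and $\mathbb D^{1,0}$ defines an involution of $\mathcal T$, equal to $(x,\lambda)\mapsto(x,-\lambda)$ over $\mathbb A$. It induces an involution $\sigma$ of $\mathcal R$. By (4.2), $\sigma$ preserves $\omega_1$ and reverses $\omega_2$ and $\omega_3$, so it is an $I_1$-holomorphic isometry. Moreover $(\sigma s)(1)=s(-1)=\overline{s(1)}$, and $\sigma s_\phi=s_{\bar\phi}$.

Let $\mathcal R^+\subset\mathcal R$ be the open set where the metric is positive definite. Let $\mathcal Z_\varepsilon$ be the set of $\phi\in\mathcal Z$ for which $q_\varepsilon$ is positive definite.

**Lemma 4.3.** *We have $\mathcal Z_\varepsilon=\{\phi\in\mathcal Z:s_\phi\in\mathcal R^+\}$. These sets are open in $\mathcal Z$, and they increase to $\mathcal Z$ as $\varepsilon\to0$.*

*Proof.* The equality follows from (3.5), (3.6) and (4.1). Openness then follows from the continuity of $\phi\mapsto s_\phi$. The last assertion is contained in (3.6). ∎

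The set $\mathcal Z$ is in general singular, so a dimension count does not identify it with the zero locus. We use instead the loop group factorisation familiar from the theory of harmonic maps, cf. [4].

**Lemma 4.4.** *Let $\phi\in\mathcal Z_\varepsilon$. If $s\in\mathcal R$ is close enough to $s_\phi$ and $\vec\mu(s)=0$, then $s(1)\in\mathcal Z$.*

*Proof.* Let $B$ be a ball about $s_\phi$ in Kodaira's complex family. Pull back $\mathcal S\to\mathcal S/\mathcal G$ to $\{|\lambda|<2\}\times B$. A holomorphic principal bundle with Banach Lie structure group over a contractible Stein manifold is trivial [5]. So the sections $s\in B$ lift to a holomorphic family $\mathbb D_s^\lambda$. After a gauge transformation depending on $\lambda$ alone, this family equals $\mathbb D^\lambda$ at $s=s_\phi$.

Let $s$ be $\tau$-invariant with $\vec\mu(s)=0$, so that $\nu=0$ along $s$. By Lemma 2.3, the flat connections $\nabla_s^\lambda$ depend holomorphically on $\lambda$ in $L^4$. As $s\to s_\phi$ they tend to $\nabla^\lambda$ in $L^4$, uniformly for $\frac23\le|\lambda|\le\frac32$.

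For a family $y$ of connections or gauge transformations, write $(\tau y)(\lambda)=\overline{y(-1/\bar\lambda)}$. The connections $\nabla_s$ and $\tau\nabla_s$ have the same monodromy. Hence $\tau\nabla_s=g\cdot\nabla_s$ for a unique holomorphic $g\colon\mathbb A\to\mathcal G$, and uniqueness gives $\tau g=g^{-1}$. By (2.2), $g$ is uniformly close to $1$ on the smaller annulus.

Let $\mathfrak L$ be the Banach Lie algebra of absolutely convergent Fourier series on $|\lambda|=1$ with values in $\operatorname{Lie}\mathcal G$. Then $g=\exp2\zeta$ with $\zeta\in\mathfrak L$ small and $\tau\zeta=-\zeta$. Thus $(\exp\zeta)\cdot\nabla_s$ is fixed by $\tau$.

The algebra $\mathfrak L$ is the sum of the $\tau$-fixed series and the series without negative powers. By the implicit function theorem, $\exp\zeta=kh$, where $\tau k=k$ and $h$ extends holomorphically to the unit disc with values in $\mathcal G$.

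The family $h\cdot\nabla_s$ is again fixed by $\tau$. Its $(0,1)$-part is holomorphic in the disc, and its $(1,0)$-part has at most a simple pole at $0$. Comparing Fourier coefficients gives
$$h\cdot\nabla_s=d_{A'}+\lambda^{-1}\Phi'-\lambda\bar\Phi',$$
with $A'$ a $K$-connection and $\Phi'$ of type $(1,0)$. Flatness for all $\lambda$ gives $\bar\partial_{A'}\Phi'=0$. So the $K$-structure defines a weakly harmonic map of class $W^{1,4}$, equivariant for the monodromy $s(1)$. This map is smooth by elliptic regularity. It sends $\tilde p$ to $eK$, because $h(1)$ is the identity at $p$. ∎

The map $\phi\mapsto s_\phi$ is a continuous section over $\mathcal Z_\varepsilon$ of the local homeomorphism $\operatorname{ev}_1\colon\mathcal R^+\to\mathcal M$. A section of a sheaf over a subset of a metrisable space extends to a neighbourhood [11, II.3.3.1]. We thus obtain a section over an open set $\mathcal N_\varepsilon\supset\mathcal Z_\varepsilon$.

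Two continuous lifts through a local homeomorphism agree on an open set, and $K$ is compact. After shrinking $\mathcal N_\varepsilon$ we may therefore assume that it is invariant, and the section equivariant, under $K$ and the bar. Pull the hyperkähler structure back to $\mathcal N_\varepsilon$. Finally, remove the closed set $\mathcal Z\setminus\mathcal Z_\varepsilon$ and shrink once more, using Lemma 4.4, so that $\vec\mu^{-1}(0)=\mathcal Z_\varepsilon$.

To identify the quotient, we recall a result of Dancer and Swann [7]. Let a compact group $H$ act on a hyperkähler manifold $Y$ with momentum mapping $\vec\mu$, and let $y\in\vec\mu^{-1}(0)$ have stabiliser $L$. The spaces $\mathfrak hy$ and $I_j\mathfrak hy$ are mutually orthogonal; let $\mathcal H_y$ be the orthogonal complement of their sum. The points with stabiliser exactly $L$ form a totally geodesic hyperkähler submanifold $Y_L$. The stratum of $\vec\mu^{-1}(0)/H$ through $[y]$ is a component of the ordinary hyperkähler quotient of $Y_L$ by $N_H(L)/L$. Its tangent space, with metric and complex structures, is $\mathcal H_y^L$.

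In our case $v=\hat e+\tau\hat e$ lies in $\mathcal H_\phi$ if and only if $d\vec\mu(v)=d\vec\mu(I_1v)=0$. By (3.4) this means $\xi=\eta=0$. Then $v(1)$ is the cocycle of the harmonic form $a=\alpha+\bar\alpha+\varphi-\bar\varphi$, and (3.5) gives $|v|^2=2\|e\|^2=\|a\|^2$. Furthermore $I_1$ multiplies $e$ by $i$, and $I_2$ multiplies $a$ by $i$. This is the $L^2$-structure, and we have proved the following.

**Theorem 4.5.** *For $0<\varepsilon<1$ there is a $K$-invariant open set $\mathcal N_\varepsilon\subset\mathcal M(G)$, with an invariant positive definite hyperkähler structure and a hyperkähler momentum mapping $\vec\mu$, having these properties.*

1. *$I_2$ is the given complex structure, $\omega=\omega_1-i\omega_3$, and $\mu=\mu_1-i\mu_3$.*
2. *The bar is an $I_1$-holomorphic isometry of $\mathcal N_\varepsilon$.*
3. *The zero locus of $\vec\mu$ is $\mathcal Z_\varepsilon$. The quotient $\mathcal Z_\varepsilon/K$ is open in $\operatorname{Rep}(\pi,G)$, and each stratum receives its $L^2$-structure.*
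4. *Every compact subset of $\operatorname{Rep}(\pi,G)$ lies in $\mathcal Z_\varepsilon/K$ once $\varepsilon$ is small.*

To obtain exactly a given relatively compact open set $U$, take $\varepsilon$ small and delete from $\mathcal N_\varepsilon$ the points of $\mathcal Z$ not lying over $U$.

## 5. Compact groups and twisted representation spaces

**Theorem 5.1.** *For small $\varepsilon$, the manifold $\mathcal N_\varepsilon\cap\mathcal M(K)$ is a Kähler neighbourhood of $\operatorname{Hom}(\pi,K)$, with Kähler form $\omega$ and momentum mapping $\mu$. Its Kähler quotient is all of $\operatorname{Rep}(\pi,K)$. On each stratum the quotient metric is the $L^2$-metric and the complex structure is the Hodge star.*

*Proof.* The compact set $\operatorname{Hom}(\pi,K)$ lies in $\mathcal Z_\varepsilon$ for small $\varepsilon$. The fixed set of a holomorphic isometry is a Kähler submanifold. On it $\omega_3$ and $\mu_3$ vanish, so $\omega=\omega_1$ and $\mu=\mu_1$.

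At a point $\phi\in\operatorname{Hom}(\pi,K)$ the bar acts as $-1$ on $I_2\mathfrak k\phi$ and $I_3\mathfrak k\phi$. So the horizontal space for the Kähler quotient is the fixed part of $\mathcal H_\phi$. It consists of the harmonic forms $a=\alpha+\bar\alpha$, and $I_1a=i\alpha-i\bar\alpha=*a$. ∎

Let $X_0$ lie in the Lie algebra of the centre of $G$. The projective representations of [17, §3] are the $\phi\in\operatorname{Hom}(F^\natural,G)$ with $\phi(r)=\exp X_0$. They lie in the manifold $\mathcal M_{X_0}$, defined like $\mathcal M$ but with a small ball about $X_0$ in place of $O$.

Suppose that such a $\phi$ exists. The class of $r$ in the abelianisation of $F^\natural$ has finite order, and the commutator subgroup of $G$ meets the centre in a finite group. Hence $\exp X_0$ has finite order, and $X_0\in\mathfrak k$.

Let $G'=G/\langle\exp X_0\rangle$, and write $\phi'$ for the induced homomorphism into $G'$. For corresponding balls, $(\phi,X)\mapsto(\phi',X-X_0)$ is a $K$-equivariant finite covering of a union of components of $\mathcal M(G')$. It preserves the form (1.1), which involves $X$ only through $\operatorname{ad}X$. It also preserves the $L^2$-structures, which involve only the adjoint harmonic bundle. Pulling back along this covering gives the following.

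**Corollary 5.2.** *Theorems 4.5 and 5.1 hold for the spaces of projective representations, with reduction at the values $(-X_0,0,0)$ and $-X_0$ respectively.*

## 6. Rigidity of hyperkähler quotients

For a function $u$ on a hyperkähler manifold and a tangent vector $v$, put
$$\Delta_vu=\sum_{J}\operatorname{Hess}u\,(Jv,Jv).$$
Here and below $J$ runs over $1,I_1,I_2,I_3$. The functions with $\Delta_vu\ge0$ for all $v$ are the quaternionic plurisubharmonic functions of Alesker and Verbitsky [2].

Let $Y$, $H$, $y$ and $L$ be as in Section 4, and fix an invariant inner product on $\mathfrak h$. Let $\zeta_a$ be the vector fields generated by an orthonormal basis of the orthogonal complement of $\mathfrak l=\operatorname{Lie}L$. Put
$$W=(\langle\zeta_a,\zeta_b\rangle),\qquad u=\operatorname{tr}W^{-1}.$$
The function $u$ descends from $Y_L\cap\vec\mu^{-1}(0)$ to the stratum through $[y]$. It is positive unless $\mathfrak l=\mathfrak h$.

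**Lemma 6.1.** *Let $v\in\mathcal H_y^L$, and let $\Gamma$ be the Gram matrix of the $\mathcal H_y$-components of the vectors $\nabla_v\zeta_a$. On the stratum,*
$$\Delta_vu=-8\operatorname{tr}(W^{-1}\Gamma W^{-1})\le0 .$$

*Proof.* For a vector field $\zeta$ of the action, $\nabla\zeta$ is skew and commutes with the $I_j$.

We first show that $\Delta_vu$ may be computed in $Y$. Lift the four geodesics with initial velocities $Jv$ horizontally. The lifts are geodesics of the zero locus in $Y_L$, so their initial accelerations lie in $\sum_jI_j\mathfrak hy$. Differentiating $\langle\dot\gamma,I_j\zeta\rangle=0$ shows that the sum of these accelerations has inner product
$$-\sum_J\langle Jv,I_jJ\nabla_v\zeta\rangle$$
with $I_j\zeta$. This vanishes because $\sum_JJ^{-1}I_jJ=0$. So the accelerations add up to zero, as required.

Next, let $\mathrm R$ be the curvature tensor of $Y$. Since $\nabla\zeta$ commutes with $I_1$,
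$$\nabla^2_{v,v}\zeta+\nabla^2_{I_1v,I_1v}\zeta=-I_1\mathrm R(v,I_1v)\zeta .$$
The right side changes sign when $v$ is replaced by $I_2v$. Hence $\sum_J\nabla^2_{Jv,Jv}\zeta=0$, and
$$\Delta_vW_{ab}=8\langle\nabla_v\zeta_a,\nabla_v\zeta_b\rangle .$$

The matrices $A_J=(\langle\nabla_{Jv}\zeta_a,\zeta_b\rangle)$ are symmetric, because $Jv$ is orthogonal to $[\zeta_a,\zeta_b]$. Thus $dW(Jv)=2A_J$. Decomposing $\nabla_v\zeta_a$ along $\mathcal H_y$ and the four spaces $J\mathfrak hy$ gives
$$\Delta_vW=8\Gamma+8\sum_JA_JW^{-1}A_J .$$
Consequently
$$\Delta_v(W^{-1})=W^{-1}\Big(-\Delta_vW+8\sum_JA_JW^{-1}A_J\Big)W^{-1}=-8W^{-1}\Gamma W^{-1}.\qquad∎$$

Call a connected hyperkähler manifold $M$ of dimension $4m>0$ *fibred* if it has a proper $I_1$-holomorphic submersion $h\colon M\to B$ onto a quasi-projective manifold, with fibres Lagrangian for $\Omega=\omega_2+i\omega_3$. Completeness is not required.

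**Lemma 6.2.** *On a fibred hyperkähler manifold, a positive smooth function $u$ with $\Delta_vu\le0$ for all $v$ is constant.*

*Proof.* Let $\kappa$ be a Kähler form on a smooth projective compactification of $B$. Consider the closed form
$$\Theta=\frac{h^*\kappa^{m-1}}{(m-1)!}\wedge\Big(\frac{\omega_1^m}{m!}-\frac14\,\Omega\wedge\bar\Omega\wedge\frac{\omega_1^{m-2}}{(m-2)!}\Big),$$
the second term being omitted when $m=1$.

At a point, choose an $I_1$-unitary basis $v_1,\dots,v_m$ of the normal space to the fibre which diagonalises $h^*\kappa$, with eigenvalues $k_a>0$. The vectors $I_2v_a$ form a unitary basis of the tangent space to the fibre. Let $x_a$ and $y_a$ be the area forms of the complex lines through $v_a$ and $I_2v_a$. Then
$$\omega_1=\sum(x_a+y_a),\qquad h^*\kappa=\sum k_ax_a,\qquad \tfrac14\,\Omega\wedge\bar\Omega\wedge\prod_{b\ne a}x_b=x_ay_a\prod_{b\ne a}x_b .$$
Expanding, we find
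$$\Theta=\sum_a(x_a+y_a)\prod_{b\ne a}k_b\,x_b\,y_b .$$
So $\Theta$ is strictly positive. With $d^cu=-du\circ I_1$ we get
$$dd^cu\wedge\Theta=\sum_a\Big(\prod_{b\ne a}k_b\Big)\Delta_{v_a}u\ d\mathrm{vol}\le0 .$$

Let $\chi\in C_c^\infty(B)$, pulled back to $M$. Multiply the last inequality by $\chi^2/u$, integrate by parts and use the Cauchy–Schwarz inequality. This gives
$$\int_M\chi^2\,d\log u\wedge d^c\log u\wedge\Theta\ \le\ 4\int_Md\chi\wedge d^c\chi\wedge\Theta\ =\ 4V\int_Bd\chi\wedge d^c\chi\wedge\frac{\kappa^{m-1}}{(m-1)!},$$
where $V$ is the common volume of the fibres.

The complement of $B$ in its compactification has real codimension at least two, and so has capacity zero. Hence there are functions $\chi$, equal to $1$ on any given compact set, which make the right side arbitrarily small. Therefore $du=0$. ∎

A *hyperkähler immersion* is an isometric immersion which is holomorphic for all three complex structures. It is automatically totally geodesic.

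**Theorem 6.3.** *Let a compact group $H$ act on a finite dimensional hyperkähler manifold $Y$ with momentum mapping $\vec\mu$. Let $\iota$ be a hyperkähler immersion of a fibred manifold $M$ into a stratum of $\vec\mu^{-1}(0)/H$. Then:*

1. *The dimension of the stabiliser is constant on the closure of $\iota(M)$.*
2. *The immersion $\iota$ lifts to a hyperkähler immersion of a covering of $M$ into $Y$.*

*Proof.* Both claims are clear when $\mathfrak l=\mathfrak h$. Otherwise $u\circ\iota$ is constant, by Lemmas 6.1 and 6.2. The eigenvalues of $W$ are then bounded below by a positive constant over $\iota(M)$. So the dimension of the orbits cannot drop in a limit, which proves (1).

Moreover $\Gamma=0$ for vectors tangent to $M$. For horizontal lifts $v,v'$ of vector fields on $M$ we get $\langle[v,v'],\zeta_a\rangle=-2\langle\nabla_v\zeta_a,v'\rangle=0$. Thus the connection of the principal $N_H(L)/L$-bundle over the stratum pulls back to a flat connection over $M$. A horizontal leaf gives (2). ∎

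In particular, a fibred manifold which is not flat never occurs in a hyperkähler quotient of $\mathbb H^k$ by a compact group.

## 7. Applications

By a *global presentation* for $(\pi,K)$ we mean a finite dimensional hyperkähler $K$-manifold with momentum mapping whose zero locus is equivariantly homeomorphic to all of $\mathcal Z$, in such a way that the strata of the quotient receive their $L^2$-structures.

**Theorem 7.1.** *If $\ell\ge1$, a global presentation exists if and only if the identity component $K^0$ is abelian. For every $\pi$, none exists for $K=\mathrm U(d)$ with the trace form when $d$ is large.*

*Proof.* Suppose that $K^0$ is abelian. Then $E_\phi$ and $q_\varepsilon$ depend only on the induced homomorphism $\pi\to K/K^0$, and there are finitely many of these. So $\mathcal Z_\varepsilon=\mathcal Z$ for small $\varepsilon$, and Theorem 4.5 provides a global presentation.

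For the negative assertions, let $S$ be a closed Riemann surface of positive genus. The characters $\pi_1(S)\to\mathbb C^*$ form a flat hyperkähler manifold. In the structure $I_1$ it is $\operatorname{Jac}(S)\times H^0(S,\Omega^1)$. For every non-empty Zariski open subset $B$ of the second factor, $\operatorname{Jac}(S)\times B$ is fibred and dense.

Suppose that $\ell\ge1$ and that $K^0$ is not abelian. Choose a circle $T\subset K^0$ which is not central in $K^0$. Let $S$ be the surface underlying $\Sigma$, and let $B$ consist of the non-zero forms. The corresponding non-unitary homomorphisms $\pi\to T^{\mathbb C}$ all have the centraliser of $T$ as their stabiliser. They give a hyperkähler immersion of $\operatorname{Jac}(S)\times B$ into a stratum. The closure of the image contains the trivial representation, whose stabiliser has larger dimension. A global presentation would therefore contradict (6.3).

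Finally let $\ell=0$. Choose a torsion free normal subgroup $\pi'=\pi_1(S)$ of finite index $k\ge2$, namely the translation subgroup in the euclidean case. Then $\pi/\pi'$ acts faithfully on $H^0(S,\Omega^1)$; let $B$ be the set where it acts freely.

For $\psi\in\operatorname{Jac}(S)\times B$ the induced representation $\operatorname{Ind}\psi$ of $\pi$ is irreducible, by Mackey's criterion. Direct image preserves harmonic forms, their types and their $L^2$-norms. So for $d\ge k$ the map $\psi\mapsto\operatorname{Ind}\psi\oplus1^{d-k}$ is a hyperkähler immersion into a stratum with stabiliser $\mathrm U(1)\times\mathrm U(d-k)$. At $\psi=1$ the stabiliser contains $\mathrm U(1)\times\mathrm U(d-k+1)$, and (6.3) applies again. ∎

The obstruction persists when the group and the zero locus are left free.

**Theorem 7.2.** *Let $\pi$ be a surface group of genus $\ell\ge2$, and let $d\ge2$. Let $\vec\mu^{-1}(0)/H$ be the quotient of a finite dimensional hyperkähler manifold by a compact group. There is no homeomorphism from $\operatorname{Rep}(\pi,\mathrm{SL}(d,\mathbb C))$ onto $\vec\mu^{-1}(0)/H$ which restricts to a hyperkähler isomorphism from the irreducible locus onto a stratum.*

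*Proof.* Suppose there is one. The Higgs bundles with smooth spectral curve form a dense fibred open subset of the irreducible locus [14]. By (6.3), all stabilisers on $\vec\mu^{-1}(0)$ have the same dimension.

Let $y\in\vec\mu^{-1}(0)$ have stabiliser $L$, and let $S$ be a small normal slice at $y$. The zeros of $\vec\mu$ in $S$ are then fixed by $L^0$. On the manifold $S^{L^0}$ the $\mathfrak l$-components of $\vec\mu$ vanish, so $\vec\mu$ takes values in three copies of $(\mathfrak l^\perp)^{L^0}$. The tangent vectors $I_j\zeta(y)$, with $\zeta\in(\mathfrak l^\perp)^{L^0}$, show that it is a submersion there at $y$. Hence the quotient is locally a manifold modulo a finite group. Its rational local cohomology therefore vanishes below the top degree.

On the other hand, by [12] the germ of the representation space at $[\phi]$ is that of
$$\{a\in H^1(\pi,\mathfrak g_\phi):[a,a]=0\}/\!/G_\phi$$
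at the origin. Let $C_k$ be the cone of traceless $k\times k$ matrices of rank at most one. Its link is an $S^{2k-3}$-bundle over $\mathbb{CP}^{k-1}$.

At the sum of a character and a different irreducible representation of rank $d-1$, the germ is the product of a vector space with $C_k$, where $k=(2\ell-2)(d-1)$. Unless $\ell=d=2$, we have $k\ge3$. The link then has non-zero rational cohomology in degree two, a contradiction.

If $\ell=d=2$, consider the trivial representation. By [22] the germ there is $\{b\in\mathfrak{sp}(4,\mathbb C):b^2=0\}$. Under $\mathfrak{sp}(4,\mathbb C)=S^2\mathbb C^4$, this is the set of products of two symplectically orthogonal vectors. It is thus the quotient of $C_4$ by the involution exchanging the factors. The square of a degree two generator is a non-zero invariant class on the eleven-dimensional link of $C_4$. This is again a contradiction. ∎
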